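\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bN}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dm}{\textup{disc-}\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Products of linear forms beyond genus one]{The product of linear forms over function fields beyond genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Liu and Shi found the largest possible minimum of a product of $n$ linear forms of determinant one over $\F_q((t^{-1}))$ when the extremal forms come from curves of genus $0$ or $1$. We determine it in new ranges of $n$, for thirteen values of $q$, where the extremal curves have genus $2$, $3$, $4$ or $5$. In each case it is given by the minimal discriminant. We also sharpen their elementary lower bound for every $q$. The proofs use the dual lattice as a substitute for the canonical linear system of a curve.
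\end{abstract}

\maketitle

\section{Introduction}

How far from zero can a product of $n$ linear forms of determinant one stay on the nonzero integer points? Over the real numbers the answer is known for $n=2$ and $n=3$, where it comes from the totally real field of smallest discriminant. The function field version goes back to Armitage \cite{A57}, who also related it to the genus of curves and to the Riemann hypothesis for curves \cite{A62,A71}. It was taken up recently by Guo, Liu and Shi \cite{GLS}, whose notation we follow.

Let $\F$ be the field with $q$ elements, $R=\F[t]$ and $\K=\F((t^{-1}))$, with $|t|=q$. For $n\ge2$ and $g\in\GL_n(\K)$, let $L_g$ be the product of the linear forms given by the rows of $g$. Put
\[
\bN(L_g)=\inf_{0\ne x\in R^n}|L_g(x)|,\qquad
\m_n=\inf_{g}\frac{|\det g|}{\bN(L_g)} .
\]
Let $\dm_n$ be the least value of $|d_k|^{1/2}$, where $d_k$ is the discriminant of a degree $n$ extension $k/\F(t)$ in which $\infty$ splits completely. Norm forms show that $\m_n\le\dm_n$. By \cite[Proposition 4.4]{GLS} we have $|d_k|^{1/2}=q^{n-1+g_k}$, where $g_k$ is the genus of $k$. It is therefore natural to write
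\[
\m_n=q^{n-1+\gamma_n}.
\]

Let $N_q(g)$ be the largest number of rational points on a curve of genus $g$ over $\F$. Put $N_q=N_q(1)$ for $q>2$, and $N_2=4$. The main theorem of \cite{GLS} says that $\gamma_n=0$ for $n\le q+1$ and $\gamma_n=1$ for $q+2\le n\le N_q$. In that range $\m_n=\dm_n$, and the authors suggest that this may hold for all $n$. To our knowledge no value of $\m_n$ with $n>N_q$ has been determined. We prove the following.

\begin{thm}\label{thm;main}
For $q$ and $n$ in the table below, $\m_n=\dm_n$, and the common value is the one at the head of the column.
\[
\begin{array}{c|c|c|c}
q& q^{n+1}&q^{n+2}&q^{n+3}\\ \hline
3& n=8&9\le n\le10&11\le n\le12\\
4& n=10&11\le n\le14&n=15\\
5& n=12&13\le n\le16&17\le n\le18\\
7& 14\le n\le16&17\le n\le20&23\le n\le24\\
8& 16\le n\le18&19\le n\le24&\\
9& 17\le n\le20&21\le n\le28&29\le n\le30\\
11&22\le n\le24&25\le n\le28&\\
13&24\le n\le26&29\le n\le32&\\
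16&29\le n\le33&35\le n\le38&\\
17&&37\le n\le40&\\
19&&41\le n\le44&\\
25&&53\le n\le56&
\end{array}
\]
\end{thm}

The lower bounds for the entries with $n\le2q+1$ use published classifications of near-MDS codes. All the other lower bounds are proved here by hand.

Over the field with two elements there is an additional parity obstruction, and $\gamma_n$ can exceed the least genus of a curve with $n$ rational points.

\begin{thm}\label{thm;two}
Let $q=2$. Then $\m_n=\dm_n$ for $n=6,7,8$, and
\[
\m_6=2^7,\qquad \m_7=2^9,\qquad \m_8=2^{12}.
\]
Moreover $2^7\le\m_5\le\dm_5=2^8$.
\end{thm}

Thus $\gamma_5\ge3$ and $\gamma_8=5$, although $N_2(1)=5$ and $N_2(4)=8$. Together with \cite{GLS}, the two theorems extend the equality from genus $1$ to genus $3$ over small fields.

\begin{cor}\label{cor;small}
Let $q\le9$ and $2\le n\le N_q(3)$. Then $\m_n=\dm_n$, except possibly when $(q,n)$ is $(2,5)$, $(5,11)$ or $(8,15)$.
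\end{cor}

Most of the lower bounds come from the next theorem, which holds for every $q$. For $n\ge 2q+2$ it improves the estimate $\gamma_n\ge\lceil n/(q+1)\rceil-1$ of \cite[Proposition 2.10]{GLS} by at least one. When $n$ is large compared with $q$, the asymptotic estimate in \cite[Theorem 1.4]{GLS} remains stronger.

\begin{thm}\label{thm;low}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\gamma_n\le1$, then $n\le2q+1$.
\item If $\gamma_n\le2$, then $n\le2q+2$.
\item If $j\ge3$ and $\gamma_n\le j$, then $n\le j(q+1)-1$.
\item If $\gamma_n\le3$, then $n\le3q+1$ for odd $q$, and $n\le 7$ for $q=2$.
\end{enumerate}
\end{thm}

These results fall short of deciding whether $\m_n=\dm_n$ for all $n$. The bounds of Theorem \ref{thm;low} have size $\gamma_nq$, whereas curves obey the Weil bound, so the two sides meet only for finitely many $q$. For $q=2$ we do not know which of the two values $\m_5$ takes.

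For the lower bounds we attach linear systems to a lattice and to its dual. A lattice need not have a canonical class, but either the lattice or its dual carries a system with the dimension and degree of the canonical system of a curve (Proposition \ref{prop;canonical}). We then count zeros with multiplicity.

Several ingredients are borrowed. Our systems are codes in the metric of Rosenbloom and Tsfasman \cite{RT}, of the kind that underlies the sequences of Niederreiter and Xing \cite{NX}. Counting zeros of linear combinations is the method of \cite[\S2]{GLS}; compare \cite{Sch} for sequences. Counting the lines through a point of a plane arc is Barlotti's method \cite{Bar}. The use of the canonical system imitates the classical bounds for curves of small genus \cite{Serre}. The parity obstruction extends the one found in \cite[\S4]{GLS} for the elliptic curve over $\F_2$ with five points.

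For the upper bounds we take known curves with many points and construct on them functions with prescribed simple poles.

\section{Geometry of numbers over function fields}

A \emph{lattice} is a module $\Lambda=gR^n$ with $g\in\GL_n(\K)$. We put $\det\Lambda=|\det g|$ and $\bN(\Lambda)=\bN(L_g)$. The dual lattice is
\[
\Lambda^*=\{y\in\K^n:\langle x,y\rangle\in R\text{ for all }x\in\Lambda\},
\qquad \langle x,y\rangle=\sum x_iy_i.
\]
Let $e_1,\dots,e_n$ be the standard vectors and $\one=\sum e_i$. For $D\in\Z^n$ put $\deg D=\sum D_i$ and
\begin{align*}
V(D)&=\{x\in\Lambda:|x_i|\le q^{D_i}\text{ for all }i\},\\
W(D)&=\{y\in\Lambda^*:|y_i|\le q^{-2-D_i}\text{ for all }i\}.
\end{align*}
All dimensions below are over $\F$. We first recall the Riemann--Roch formula for lattices.

\begin{lem}\label{lem;rr}
$\dim V(D)-\dim W(D)=\deg D+n-\log_q\det\Lambda$.
\end{lem}

\begin{proof}
After rescaling the coordinates we may assume $D=0$. By Mahler's theory of successive minima (\cite{Mah}; see also \cite[\S2]{GLS}), we have $\Lambda=h\diag(t^{a_1},\dots,t^{a_n})R^n$ with $h\in\GL_n(\F[[t^{-1}]])$. Then $\dim V(0)=\sum\max(1-a_i,0)$ and $\dim W(0)=\sum\max(a_i-1,0)$.
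\end{proof}

We call $\Lambda$ \emph{normalized of genus $j$} if $\bN(\Lambda)=1$ and $\det\Lambda=q^{n-1+j}$. For such a lattice
\begin{equation}\label{eq;rr}
\dim V(D)-\dim W(D)=\deg D+1-j.
\end{equation}

\begin{lem}\label{lem;normal}
If $\gamma_n\le j$, there is a normalized lattice $\Lambda$ of genus $j$. In any such lattice, the nonzero vectors of $\Lambda$ and of $\Lambda^*$ have no zero coordinate.
\end{lem}

\begin{proof}
All the quantities involved are powers of $q$. Hence some lattice has $\det\Lambda/\bN(\Lambda)=q^{n-1+j'}$ with $j'\le j$, and $\bN(\Lambda)$ is attained at a vector $x$, which is necessarily primitive. Extend $x$ to a basis, multiply another basis vector by $t^{j-j'}$, and rescale one coordinate.

The last assertion is clear for $\Lambda$. Suppose that $y\in\Lambda^*$ has $y_1=0$ and $y_n\ne0$. Deleting the last coordinate maps $\Lambda\cap y^\perp$ onto a lattice in $\K^{n-1}$. By Lemma \ref{lem;rr}, for every $m$ there is a nonzero $x\in\Lambda\cap y^\perp$ with $|x_1|\ll q^{m(n-2)}$ and $|x_i|\le q^{-m}$ for $1<i<n$. Then $|x_n|\ll q^{-m}$, so $|x_1\cdots x_n|\ll q^{-m}$. For large $m$ this contradicts $\bN(\Lambda)=1$.
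\end{proof}

Let $\Lambda$ be normalized. The \emph{positions} of nonzero vectors $x\in\Lambda$ and $y\in\Lambda^*$ are
\[
D_x=(\log_q|x_i|)_i,\qquad D^y=(-2-\log_q|y_i|)_i .
\]
Thus $x\in V(D)$ means $D_x\le D$, and $y\in W(D)$ means $D^y\ge D$. We have $\deg D_x\ge0$, and we call $x$ \emph{minimal} if equality holds. We call $\deg D^y$ the \emph{level} of $y$.

Put $z=t^{-1}$. A vector $v\in\F[[z]]^n$ has $\sum_i\ord_z v_i$ \emph{zeros}. The coordinates $i$ with $v_i(0)=0$ are its \emph{distinct zeros}. At such a coordinate it has $\ord_zv_i-1$ \emph{extra zeros}.

\begin{de}
A \emph{system of type $(k,d)$} is a $k$-dimensional subspace $V\subset\F[[z]]^n$ whose nonzero elements have at most $d$ zeros. Its \emph{code} is $C=\{v(0):v\in V\}\subset\F^n$.
\end{de}

We regard $V(D)$ and $W(D)$ as subspaces of $\F[[z]]^n$, by multiplying the $i$th coordinate by $t^{-D_i}$ and by $t^{2+D_i}$ respectively. Then a nonzero $x\in V(D)$ has $\deg D-\deg D_x$ zeros, and a nonzero $y\in W(D)$ has $\deg D^y-\deg D$ zeros. In particular $V(D)$ is a system of type $(\dim V(D),\deg D)$.

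\begin{lem}\label{lem;system}
Let $V$ be a system of type $(k,d)$ with code $C$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are systems of type $(k-r,d-r)$ for $0\le r<k$.
\item If $C^\perp$ has a word of weight $w$, where $1\le w\le k$, then there is a system of type $(k-w+1,d-w)$.
\item If $k=2$, then $n\le d(q+1)$.
\item If $k=3$ and $d\ge3$, then $n\le(d-1)(q+1)-1$.
\item If $(k,d)=(3,4)$, then $n\le3q+1$ for odd $q$, and $n\le7$ for $q=2$.
\end{enumerate}
\end{lem}

\begin{proof}
Prescribing $r$ zeros imposes at most $r$ linear conditions. Dividing out the prescribed zeros gives (i). In (ii), vanishing on the support of the word imposes at most $w-1$ conditions. In (iii), every coordinate is a zero of one of the $q+1$ nonzero elements of $V$, taken up to scalars.

For (iv) and (v) we may assume $n>(d-2)(q+1)$. By (iii) there is no system of type $(2,d-2)$. So any two zeros, distinct or not, determine a unique nonzero element of $V$ up to scalars. The evaluations $v\mapsto v_i(0)$ are therefore $n$ distinct points of the projective plane whose lines are the elements of $V$. Each of these points has a \emph{tangent}, the line given by the element with a double zero there. A line containing $r$ of the points has $r\le d$, and it is the tangent at no more than $d-r$ of them.

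Write $|\ell|$ for the number of our points on a line $\ell$. For each of our points $P$,
\[
\sum_{\ell\ni P}(d-|\ell|)=(d-1)(q+1)-(n-1)=:\delta .
\]
The tangent at $P$ shows that $\delta\ge1$. If $\delta=1$, there is a line with $d-1$ points, and it must be the tangent at all of them. This is impossible for $d\ge3$. So $\delta\ge2$, which is (iv).

Let $d=4$ and $\delta=2$, so that $n=3q+2$. Apart from lines with four points, each point lies either on two $3$-point lines or on one $2$-point line. If there are $s$ lines with three points, they cover $3s/2$ points, and each of these has its tangent among the $s$ lines. Each such line is the tangent at no more than one point, so $s=0$. The $2$-point lines then partition the points, so $n$ and $q$ are even. Finally, the plane over $\F_2$ has only seven points.
\end{proof}

The next proposition is where duality gains a unit. Formula \eqref{eq;rr} alone gives only a system of type $(j,2j-1)$.

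\begin{prop}\label{prop;canonical}
If $j\ge2$ and $\gamma_n\le j$, there is a system of type $(j,2j-2)$.
\end{prop}

\begin{proof}
Let $\Lambda$ be normalized of genus $j$. Suppose that all nonzero dual vectors have level at most $2j-2$, and let $x$ be minimal. Then $\dim W(D_x)\ge j$ by \eqref{eq;rr}, and the nonzero elements of $W(D_x)$ have at most $2j-2$ zeros.

Otherwise $W(D)\ne0$ for some $D$ of degree $2j-1$. Then $\dim V(D)\ge j+1$ by \eqref{eq;rr}, and we apply Lemma \ref{lem;system}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;low}]
If $\gamma_n\le1$, then \eqref{eq;rr} gives a system of type $(3,3)$, and (i) follows from Lemma \ref{lem;system}(iv). If $\gamma_n\le2$, there is a system of type $(2,2)$, and (ii) follows from Lemma \ref{lem;system}(iii). If $j\ge3$ and $\gamma_n\le j$, Proposition \ref{prop;canonical} and Lemma \ref{lem;system}(i) give a system of type $(3,j+1)$. Parts (iii) and (iv) then follow from Lemma \ref{lem;system}(iv) and (v).
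\end{proof}

For some $q$ one can do better than part (i) by quoting results from coding theory. A linear $[n,k]$ code is \emph{near-MDS} \cite{DL} if its minimum distance is $n-k$ and that of its dual is $k$. Let $m'(k,q)$ be the greatest length of such a code. For $k=3$ this is the largest size of an $(n,3)$-arc in the plane over $\F$. We use the following values, most of which were obtained by computer:
\begin{gather*}
m'(5,7)=13\ \ \text{\cite{MMP00}},\qquad m'(3,8)=15\ \ \text{\cite{HS}},\qquad m'(4,9)=16\ \ \text{\cite{MMP02}},\\
m'(3,11)=21\ \ \text{\cite{MMP99}},\qquad m'(3,13)=23\ \ \text{\cite{MMP05}},\qquad m'(3,16)=28\ \ \text{\cite{BMP}}.
\end{gather*}

\begin{prop}\label{prop;nmds}
We have $\gamma_n\ge2$ for $q=7,8,9,11,13,16$ as soon as $n\ge14,16,17,22,24,29$ respectively.
\end{prop}

\begin{proof}
Suppose that $\gamma_n\le1$, and let $k$ be the dimension in the value quoted for $q$. Note that $n\ge q+k$. By \eqref{eq;rr} there is a system of type $(k,k)$. Its code $C$ has dimension $k$ and minimum distance at least $n-k$. Since $n>q+1$, there is no system of type $(2,1)$. By Lemma \ref{lem;system}(i) and (ii), $C^\perp$ has minimum distance at least $k$. An MDS code of dimension $k\ge2$ has length at most $q+k-1$, so neither $C$ nor $C^\perp$ is MDS. Hence $C$ is near-MDS and $n\le m'(k,q)$, a contradiction.
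\end{proof}

\section{Lattices over the field with two elements}

In this section $q=2$. A system is \emph{even} if every word of its code has even weight.

\begin{lem}\label{lem;parity}
In a normalized lattice, the codes of $V(D)$ and $W(D)$ are orthogonal. In particular $V(D^y)$ and $W(D_x)$ are even, for all nonzero $y\in\Lambda^*$ and $x\in\Lambda$.
\end{lem}

\begin{proof}
If $x\in V(D)$ and $y\in W(D)$, then $\langle x,y\rangle$ is a polynomial of absolute value at most $q^{-2}$, so it vanishes. Its coefficient of $t^{-2}$ is the scalar product of the two code words. If $D=D^y$ or $D=D_x$, one of these words is $\one$.
\end{proof}

\subsection*{Eight variables}

\begin{prop}\label{prop;eight}
$\gamma_8\ge5$.
\end{prop}

\begin{proof}
Let $n=8$, and suppose that $\Lambda$ is normalized of genus $4$. By Lemma \ref{lem;system}(i) and (v),
\begin{equation}\label{eq;none}
\text{there is no system of type $(k,k+1)$ with $k\ge3$.}
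\end{equation}

\emph{Case 1: some $y\in\Lambda^*$ has level $m\ge8$.} Put $D=D^y-(m-8)e_1$. By \eqref{eq;rr} and \eqref{eq;none}, $V(D)$ has type $(6,8)$. Let $C$ be its code. Then $\dim C^\perp\ge2$, and by Lemma \ref{lem;system}(ii) every nonzero word of $C^\perp$ has weight at least $5$. By Lemma \ref{lem;parity}, $y$ gives a word of $C^\perp$ of weight at least $7$. Adding it to another nonzero word gives a nonzero word of weight at most $4$, a contradiction.

\emph{Case 2: some $y\in\Lambda^*$ has level $7$.} Now $V=V(D^y)$ is even of type $(5,7)$. Its dual code $C^\perp$ has dimension $3$, contains $\one$, and has no nonzero word of weight below $4$. So its other nonzero words all have weight $4$. It follows that the coordinates fall into four pairs, on each of which all words of $C^\perp$ are constant. Hence there are $v_1,\dots,v_4\in V$ whose code words are the indicators of these pairs. Each $v_i$ has at most one extra zero. Each of the six sums $v_i+v_j$ has at most three, so together the sums have at most $18$.

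Three of the $v_i$ vanish at a given coordinate $p$. Two of them have the same coefficient of $z$ there, so one of the sums has an extra zero at $p$. Suppose that none of the three has an extra zero at $p$, as is the case for at least four coordinates $p$. Then all three of their pairwise sums have one. These sums are the nonzero elements of a two-dimensional space, so one of them has a second extra zero at $p$. The six sums therefore have at least $4\cdot4+4=20$ extra zeros, a contradiction.

\emph{Case 3: all levels are at most $6$.} For minimal $x$, the space $V=W(D_x)$ is even of type $(4,6)$. By \eqref{eq;none}, any two zeros impose independent conditions on $V$. So the coordinates are eight distinct points of $\PP^3(\F_2)$, and the nonzero elements of $V$ are the $15$ planes. The number $r$ of points on a plane is $0$, $2$, $4$ or $6$. From $\sum r=8\cdot7$ and $\sum r(r-1)=56\cdot3$ we get $\sum(r-2)(r-4)=8$. So some plane has $r=0$ or $r=6$. The planes have in total at least $8(7+3+1)=88$ zeros, and $88>14\cdot6$, so $r=0$ does not occur.

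Let $\Pi$ be a plane containing six of the points. Let $m$ be its seventh point, and let $a,b$ be our two points outside $\Pi$. The eight vectors sum to zero, so $a,b,m$ are collinear. Let $T$ be a line of $\Pi$ not through $m$. The planes through $T$ are $\Pi$, $\langle T,a\rangle$ and $\langle T,b\rangle$. At each point of $T$ one of them has an extra zero. The plane $\Pi$ has no extra zero, and the other two have at most two each. Hence:
\begin{enumerate}
\item[$(*)$] the planes $\langle T,a\rangle$ and $\langle T,b\rangle$ together have at most one extra zero at the points $a$ and $b$.
\end{enumerate}
The planes with an extra zero at $a$ are those containing a certain line through $a$. Let this line meet $\Pi$ in $c_a$, and define $c_b$ likewise. One of these planes has at least two extra zeros at $a$. By $(*)$ it meets $\Pi$ in a line $\ell$ through $m$, and $c_a\in\ell$. This plane has four distinct zeros, $b$ among them, so it has no extra zero at $b$. Thus $c_b\notin\ell$, and by symmetry $c_a\ne m$. The line $T$ through $c_a$ and $c_b$ therefore misses $m$, and it violates $(*)$.
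\end{proof}

\subsection*{Five variables}

\begin{prop}\label{prop;five}
$\gamma_5\ge3$.
\end{prop}

For the rest of this section let $n=5$, and suppose that $\Lambda$ is normalized of genus $2$. There is no system of type $(2,1)$, so
\begin{equation}\label{eq;clifford}
\dim V(D)\le\max(1,\deg D).
\end{equation}
We call a dual vector of level $4$ a \emph{peak}. For a nonzero $y'\in\Lambda^*$, its \emph{position relative to} $y$ is $D^{y'}-D^y$. We write it as $\Delta^+-\Delta^-$, where $\Delta^\pm\ge0$ have disjoint supports.

\begin{lem}\label{lem;peak}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every dual vector of level at least $2$ is a peak.
\item Peaks exist.
\item For two distinct peaks, $\deg\Delta^+=\deg\Delta^-\ge4$. If equality holds, then $\Delta^+$ or $\Delta^-$ is supported at a single coordinate.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $y$ have level $m\ge2$. Then $V=V(D^y)$ is even of type $(m,m)$, so each of its nonzero elements has an odd number of distinct zeros.

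If $m=2$, the three nonzero elements have one distinct zero each, but every coordinate is a zero of one of them. This is impossible.

If $m=3$, then by \eqref{eq;clifford} each pair of coordinates lies in the zero set of exactly one nonzero element. Such an element has three distinct zeros. This is impossible since $3\nmid10$.

Let $m\ge5$. The code of $V$ has dimension at most $4$, so $\dim V(D^y-\one)\ge m-4$. By \eqref{eq;clifford} we get $m=5$, and $D_x=D^y-\one$ for some $x\in\Lambda$. Then $tx\in V$ gives a word of weight $5$, which is again impossible.

(ii) Let $x$ be minimal. By \eqref{eq;rr} and \eqref{eq;clifford}, $\dim W(D_x)=2$ and $\dim W(D_x+e_i)=1$ for every $i$. So the zero sets of the three nonzero elements of $W(D_x)$ partition the coordinates. By Lemma \ref{lem;parity} their sizes are odd, hence equal to $3,1,1$. The first of these elements is a peak by (i).

(iii) Let $D$ be the coordinatewise minimum of the two positions, so that $\deg D=4-\deg\Delta^+$. Since $\dim W(D)\ge2$, we have $\dim V(D)\ge\deg D+1$, and \eqref{eq;clifford} gives $\deg D\le0$. If $\deg D=0$, then $D=D_x$ for a minimal $x$. The supports of $\Delta^\pm$ are then two of the three zero sets in the proof of (ii).
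\end{proof}

We now describe the dual lattice near a peak $y$. Rescale the coordinates of $\Lambda^*$ so that $y=z^2\one$. The position of a dual vector $w$ relative to $y$ becomes $(\ord_zw_i-2)_i$. The dual vectors with entries in $\F[[z]]$ form the space $W=W(D^y-2\cdot\one)$, of dimension $7$. Those with constant term zero form $W(D^y-\one)$, which has dimension $2$ and is spanned by $z\one$ and $z^2\one$. So every vector of $\F^5$ is the constant term of an element of $W$, unique up to adding $z\one$ and $z^2\one$. By Lemma \ref{lem;peak}(i),
\begin{equation}\label{eq;gap}
\text{a nonzero $w\in W$ with at least $8$ zeros is a peak and has $10$ zeros.}
\end{equation}
For each coordinate $a$ choose $w^a\in W$ with constant term $e_a$. Let $N_r(a,p)$ be the coefficient of $z^r$ in its $p$th coordinate. For $p\ne a$, let $w^{a,p}$ be the element of $W$ with constant term $e_a$ and order at least $3$ at $p$.

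Suppose that $N_1(a,\cdot)$ takes the same value at three coordinates other than $a$. For $p$ among them, $w^{a,p}$ is a peak with $\deg\Delta^-\le3$, contrary to Lemma \ref{lem;peak}(iii). So the values of $N_1(a,\cdot)$ split the other four coordinates into two pairs. Call this matching $M_a$.

Let $M_a=\{\{p,p'\},\{l,s\}\}$. Then $w^{a,p}$ has order $1$ at $l$ and $s$. It has order exactly $2$ at $p'$, since otherwise it is a peak violating Lemma \ref{lem;peak}(iii). Thus
\begin{equation}\label{eq;second}
N_2(a,p)\ne N_2(a,p').
\end{equation}
By \eqref{eq;gap}, the position of $w^{a,p}$ relative to $y$ is
\begin{equation}\label{eq;arrow}
e_p-2e_a-e_l-e_s\qquad\text{or}\qquad 4e_p-2e_a-e_l-e_s .
\end{equation}
The second case occurs exactly when $N_3(a,p)=0$. Then $w^{a,p}$ is a peak, and we draw an \emph{arrow} $a\to p$. Two arrows ending at $p$ would give two peaks whose relative position has $\deg\Delta^+\le2$. So \emph{at most one arrow ends at each coordinate}.

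No pair $\{i,j\}$ belongs to two matchings $M_a$ and $M_b$. Otherwise $w^a+w^b$ has the same coefficient of $z$ at $i$, $j$ and the fifth coordinate. By \eqref{eq;second} it also has the same coefficient of $z^2$ at $i$ and $j$. Adding multiples of $z\one$ and $z^2\one$, we obtain a peak with $\Delta^-=2e_a+2e_b$ and with $i,j$ in the support of $\Delta^+$. This violates Lemma \ref{lem;peak}(iii).

The five matchings therefore partition the ten pairs. Such a partition is unique up to relabelling. So we may label the coordinates by $\Z/5$ in such a way that
\[
\{i,j\}\in M_a\iff i+j=2a .
\]
We call $a$ the \emph{midpoint} of $\{i,j\}$. Affine changes of the labels preserve this description.

Let $\{a,b\}$ be a pair, let $c$ be its midpoint, and let $\{i,j\}$ be the other pair of $M_c$. From the matchings $M_a$ and $M_b$ one sees that $w^a+w^b$ has equal coefficients of $z$ at $i$ and $j$, and a different one at $c$. Call $\{a,b\}$ \emph{flat} if the coefficients of $z^2$ at $i$ and $j$ are also equal.

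Give each coordinate $a$ the \emph{colour} $\sigma_a=N_2(a,a+1)+N_2(a,a+2)$. By \eqref{eq;second}, the sum $N_2(a,i)+N_2(a,j)$ equals $\sigma_a$ if $a=c\pm1$, and equals $\sigma_a+1$ if $a=c\pm2$. The same holds for $b$. So \emph{$\{a,b\}$ is flat if and only if $\sigma_a=\sigma_b$}.

Flatness is equivalent to the existence of an element of $W$ with orders $0$, $0$, $1$, $\ge3$, $\ge3$ at $a,b,c,i,j$. Its order at $i$ is exactly $3$ if and only if $N_3(a,i)\ne N_3(b,i)$, that is, if and only if an arrow goes from $\{a,b\}$ to $i$. The same holds for $j$. By \eqref{eq;gap} there are three possibilities for the position of this element, up to exchanging $i$ and $j$:
\begin{equation}\label{eq;flat}
\begin{array}{ll}
\text{arrows from $\{a,b\}$ to $i$ and to $j$:}& e_i+e_j-2e_a-2e_b-e_c,\\
\text{an arrow from $\{a,b\}$ to $j$ but not to $i$:}& 4e_i+e_j-2e_a-2e_b-e_c,\\
\text{no arrow from $\{a,b\}$ to $i$ or $j$:}& 3e_i+2e_j-2e_a-2e_b-e_c .
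\end{array}
\end{equation}
In the last two cases the element is a peak. We call a flat pair \emph{full} in the first case and \emph{empty} in the third.

Matchings, arrows and flat pairs all depend on the peak $y$. In the next lemma we use them for three different peaks.

\begin{lem}\label{lem;rules}
Let $\{a,b\}$ be a flat pair for the peak $y$, with $c,i,j$ as above.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is no arrow $c\to i$ or $c\to j$.
\item If $j\to i$, then $\{a,b\}$ is empty.
\item If $\{a,b\}$ is empty, then $\{a,c\}$ or $\{b,c\}$ is flat and full.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $c\to i$ or $j\to i$. Then no arrow goes from $\{a,b\}$ to $i$. By \eqref{eq;flat} there is a peak at
\[
\lambda e_i+(5-\lambda)e_j-2e_a-2e_b-e_c,\qquad \lambda\in\{2,3,4\},
\]
with $\lambda=4$ unless the pair is empty.

If $c\to i$, there is also a peak at $4e_i-2e_c-e_a-e_b$. The two positions differ by $(4-\lambda)e_i+e_a+e_b-(5-\lambda)e_j-e_c$, contrary to Lemma \ref{lem;peak}(iii). By symmetry this proves (i).

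If $j\to i$, name $a,b$ so that $\{a,c\}\in M_j$. There is then a peak at $4e_i-2e_j-e_a-e_c$. For $\lambda=4$ the two positions differ by $e_a+2e_b-3e_j$, which is also impossible. This proves (ii).

For (iii) we first prove a claim. \emph{Let $u,u'$ be any two peaks with}
\[
D^{u'}-D^u=3e_i+2e_j-2e_a-2e_b-e_c,
\]
\emph{where $a,b,c,i,j$ are distinct. Then, for $u'$, the pair $\{i,j\}$ has midpoint $c$ and is flat and full.}

Relative to $u$, the vector $u'$ has orders $0,0,1,5,4$ at $a,b,c,i,j$. So $c$ is the midpoint of $\{a,b\}$ for $u$. Consider the vector $w^{c,i}$ attached to $u$. By \eqref{eq;arrow}, its position relative to $u'$ is
\[
e_a+e_b-e_c-2e_i-2e_j\qquad\text{or}\qquad e_a+e_b+e_i-e_c-2e_j .
\]
In the second case it is a peak, and this violates Lemma \ref{lem;peak}(iii). So relative to $u'$ it has orders $0,0,1,3,3$ at $i,j,c,a,b$. This proves the claim.

Now let $\{a,b\}$ be empty for $y$, and let $y'$ be the peak in the third line of \eqref{eq;flat}. By the claim, $\{i,j\}$ has midpoint $c$ and is full for $y'$. Name $a,b$ so that, for $y'$,
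\[
M_i=\{\{a,c\},\{b,j\}\},\qquad M_j=\{\{b,c\},\{a,i\}\}.
\]
For $y'$ we have $j\to b$ or $i\to b$. By \eqref{eq;arrow}, the resulting peak $y''$ has position
\[
2e_i+2e_b-3e_a-e_c\qquad\text{or}\qquad e_i+2e_j+2e_b-3e_a-2e_c
\]
relative to $y$. The first violates Lemma \ref{lem;peak}(iii). In the second case we apply the claim with $u=y''$ and $u'=y$. It shows that $\{a,c\}$ is flat and full for $y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop;five}]
Fix a peak and consider its colours.

Suppose first that the colour classes have sizes $2$ and $3$. After an affine relabelling they are $\{1,4\}$ and $\{0,2,3\}$. The flat pairs $\{1,4\}$ and $\{0,3\}$ have midpoints $0$ and $4$ of the other colour. By Lemma \ref{lem;rules}(iii) neither is empty. So an arrow goes from $\{1,4\}$ to $\{2,3\}$. Changing the sign of the labels if necessary, we may assume that it starts at $1$. Lemma \ref{lem;rules}(i), applied to $\{0,2\}$, excludes $1\to3$. So $1\to2$. Now Lemma \ref{lem;rules}(ii) says that $\{0,3\}$ is empty, a contradiction.

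So four coordinates have the same colour, and we may assume that they are $1,2,3,4$. By Lemma \ref{lem;rules}(i) no arrow ends at $0$.

Neither $\{1,4\}$ nor $\{2,3\}$ is empty. Otherwise, by Lemma \ref{lem;rules}(iii), some pair containing $0$ is flat and full. Then all pairs are flat, and Lemma \ref{lem;rules}(i) excludes every arrow, which is absurd.

So there is an arrow from $\{1,4\}$ to $\{2,3\}$ and one from $\{2,3\}$ to $\{1,4\}$. By Lemma \ref{lem;rules}(i) both are of the form $k\to3k$. After multiplying the labels by a constant, they are $1\to3$ and $2\to1$. The flat pairs $\{1,2\}$ and $\{2,4\}$ then fall under the second line of \eqref{eq;flat}. They give peaks at
\[
(4,-2,-2,1,-1)\qquad\text{and}\qquad(4,1,-2,-1,-2),
\]
in the coordinates $0,\dots,4$. These differ by $(0,-3,0,2,1)$, contrary to Lemma \ref{lem;peak}(iii).
\end{proof}

\section{Algebraic theory of function fields}

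Let $X$ be a smooth projective geometrically irreducible curve of genus $g$ over $\F$, and let $S$ be a set of $n$ rational points. Suppose that some function $t$ on $X$ has a simple pole at each point of $S$ and no other pole. Then $\F(X)/\F(t)$ has degree $n$ and is split at $\infty$, so
\begin{equation}\label{eq;upper}
\m_n\le\dm_n\le q^{n-1+g}.
\end{equation}
Every extension split at $\infty$ arises in this way.

Fix a local parameter $z_P$ at each $P\in S$, and write $\omega(P)=(\omega/dz_P)(P)$ for a regular differential $\omega$. By Serre duality, a function with polar parts $c_P/z_P$ and no other poles exists if and only if
\begin{equation}\label{eq;residue}
\sum_{P\in S}c_P\,\omega(P)=0\qquad\text{for all regular }\omega .
\end{equation}
So $t$ exists if and only if \eqref{eq;residue} has a solution with all $c_P\ne0$.

\begin{lem}\label{lem;function}
The function $t$ exists in each of the following cases.
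\begin{enumerate}[label=\textup{(\roman*)}]
\item $q\ge3$, $g\ge1$ and $(q-1)^{n-2g+2}\ge q^g$.
\item $q=3$, $g=4$ and $n\in\{11,12\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r(\omega)$ be the number of points of $S$ at which $\omega$ vanishes. By orthogonality of additive characters, the number of solutions with all $c_P\neq0$ is
\[
q^{-g}\sum_\omega(-1)^{n-r(\omega)}(q-1)^{r(\omega)} .
\]
It therefore suffices to show that
\[
\sum_{\omega\ne0}(q-1)^{r(\omega)}<(q-1)^n.
\]
Since $r(\omega)\le2g-2$ for $\omega\ne0$, this holds in case (i).

In case (ii) the curve is not hyperelliptic, because $n>2(q+1)$. So exactly $8$ nonzero differentials vanish at any two given points of $S$. We have $2^r\le2+\frac{62}{15}\binom r2$ for $0\le r\le6$. The sum is therefore at most $160+\frac{496}{15}\binom n2$, which is less than $2^n$ for $n=11$ and $n=12$.
\end{proof}

We need the following values of $N_q(g)$. They are taken from \cite{Serre} for $g=2$, from \cite{Top} for $g=3$, and from \cite[Table 1]{Howe} for $g=4$. Values that we do not use are omitted.
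\[
\begin{array}{c|cccccccccccc}
q&3&4&5&7&8&9&11&13&16&17&19&25\\ \hline
N_q(2)&8&10&12&16&18&20&24&26&33&&&\\
N_q(3)&10&14&16&20&24&28&28&32&38&40&44&56\\
N_q(4)&12&15&18&24&&30&&&&&&
\end{array}
\]

\begin{proof}[Proof of Theorem \ref{thm;main}]
Let $(q,n)$ lie in the column headed $q^{n-1+g}$, so that $g\in\{2,3,4\}$. In every case $n\le N_q(g)$, so some curve of genus $g$ has a set $S$ of $n$ rational points. Lemma \ref{lem;function}(i) applies when $g=2$ (as $n\ge8$), when $g=3$ (as $n\ge9$), and when $g=4$ and $q\ge4$ (as $n\ge15$). Lemma \ref{lem;function}(ii) covers the rest. So \eqref{eq;upper} holds.

It remains to check that $\gamma_n\ge g$. For $g=2$ this is Theorem \ref{thm;low}(i) when $n\ge2q+2$, and Proposition \ref{prop;nmds} otherwise. For $g=3$ all entries have $n\ge2q+3$, and Theorem \ref{thm;low}(ii) applies. For $g=4$, either $q$ is odd and $n\ge3q+2$, or $q=4$ and $n=3q+3$. We use Theorem \ref{thm;low}(iv) in the first case and Theorem \ref{thm;low}(iii) in the second.
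\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;two}]
Theorem \ref{thm;low} gives $\gamma_6\ge2$ and $\gamma_7\ge3$. Propositions \ref{prop;eight} and \ref{prop;five} give $\gamma_8\ge5$ and $\gamma_5\ge3$. We now exhibit the extensions. For $q=2$, condition \eqref{eq;residue} says that every regular differential is nonzero at an even number of points of $S$.

For $n=6$ take the genus $2$ curve
\[
y^2+y=\frac{x^2+x}{x^3+x+1}.
\]
The points $x=0,1,\infty$ split, so we may take $t=x+1/x+1/(x+1)$.

For $n=7$ take a smooth plane quartic through all seven points of $\PP^2(\F_2)$, such as
\[
y^2z^2+yz^3+xy^3+x^2y^2+x^3z+xz^3=0
\]
from \cite{Top}. Each nonzero regular differential is nonzero at exactly four of these points, so $t$ exists.

For $n=8$ take the compositum of the extensions of $\F_2(x)$ given by
\[
u^2+u=\frac{x^2+x}{x^2+x+1},\qquad v^2+v=\frac{x^3+x^2}{x^2+x+1}.
\]
Its three quadratic subextensions have genera $1,2,2$, so it has genus $5$. The points $x=0,1$ split completely, so we may take $t=1/(x^2+x)$.

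Finally let $n=5$, and let $Q\in\F_2[t]$ be irreducible of degree $4$. The Carlitz cyclotomic extension of conductor $Q$ is cyclic of degree $15$. It is totally and tamely ramified at $Q$, unramified at the other finite places, and split at $\infty$ \cite[Chapter 12]{Rosen}. Its subfield of degree $5$ has discriminant $Q^4$, so $\dm_5\le2^8$.

For the reverse inequality we must exclude genus $g\le3$. A curve of genus $0$ has only three rational points. For $g=1,2,3$ we find a regular differential that is nonzero at an odd number of the five points of $S$.
\begin{itemize}
\item If $g=1$, the invariant differential is nonzero at all five.
\item If $X$ is hyperelliptic, some rational fibre of the double cover $X\to\PP^1$ contains two points of $S$. Taking this fibre $g-1$ times gives a canonical divisor that misses the other three.
\item If $X$ is a plane quartic, take a line through exactly one of the two points of $\PP^2(\F_2)$ outside $S$. It misses exactly three points of $S$.
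\end{itemize}
Hence $\dm_5=2^8$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor;small}]
For $n\le N_q$ this is \cite[Theorem 1.2]{GLS}. For $q=2,3,4,5,7,8,9$ we have $N_q=4,7,9,10,13,14,16$, and $N_2(3)=7$. Theorems \ref{thm;main} and \ref{thm;two} cover all remaining pairs with $n\le N_q(3)$, other than the three listed.
\end{proof}

\end{document}
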